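# An Index Theorem for the Dynamical Bulk-Boundary Correspondence in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of quenched two-dimensional superconductors find bands inside the gap of the non-Hermitian Loschmidt matrix between dynamical quantum phase transitions. We prove a bulk-boundary correspondence for these bands, valid for free fermions in class D with any number of orbitals. A time-dependent $\mathbb Z_2$ index, computed in the bulk, fixes the parity of the number of Loschmidt zero modes on an edge. If the index is non-trivial and the initial edge is gapped, edge singular values fill the whole gap, and they survive disorder. A converse determines when the in-gap modes can be removed. We also derive the boundary return rate of a ribbon exactly and find a quantized term in the dynamical free energy. For two bands the index is the change in Chern number times the number of critical regions crossed, modulo two. With more bands it can be non-trivial for a quench between trivial phases.

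## I. Introduction

In equilibrium, a topological index of a gapped band structure predicts modes at the boundary [1]. Dynamical quantum phase transitions (DQPTs) raise the same question away from equilibrium. They are non-analyticities in time of the return rate after a quench [2]. For free fermions they occur when the Loschmidt matrix becomes singular, which in two dimensions happens over extended critical regions [3,4]. Between these regions the bulk Loschmidt matrix is gapped, and one can ask what its topology implies for an edge.

A dynamical bulk-boundary correspondence (DBBC) was first observed in chains, where exponentially small Loschmidt eigenvalues appear between critical times [5]. Such modes can make the return rate depend on the boundary conditions [6]. Sedlmayr and Sirker recently showed that in classes A, AIII and BDI they are protected by winding numbers of the Loschmidt matrix, rather than by the topology of the Hamiltonians [7]. Lin, Zhu and Chen extended the chiral theory to initial states with edge modes [8]. These results are one-dimensional.

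In two dimensions the evidence has been numerical. Masłowski, Sirker and Sedlmayr found dispersing in-gap bands for a $p_x+ip_y$ superconductor, related them to the boundary return rate, and left the identification of an index as an open problem [9]. A multiband study found that the bands depend on the edge orientation and correlate only imperfectly with the parity of the Chern number [10]. Toeplitz theory describes the singular values of two-dimensional non-Hermitian matrices [11]. Its winding numbers cannot supply the missing index, however, because particle-hole symmetry forces those of the Loschmidt determinant to vanish.

Here we construct the index and prove the correspondence, together with a converse, stability against disorder, and an exact formula for the boundary return rate. No chiral or time-reversal symmetry is assumed.

Several ingredients come from earlier work. Our edge invariant is the mod-two index of a pair of complex structures [12,13]. Our bulk formula has the form introduced by Fu and Kane [14], and its proof reduces the quench to a fermion parity pump [15,16]. The determinant asymptotics are of Szegő–Widom type [17]. The emphasis on singular values follows Refs. [6,7,11].

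Section II defines the index, and Sec. III evaluates it for two bands. Section IV states the correspondence and applies it. Section V concludes, and the appendices contain the proofs.

## II. Dynamical Quantum Phase Transitions

We take finite-range Hamiltonians $\hat H_a=\frac14\gamma^TH_a\gamma$, $a=0,1$, with $2n$ Majorana operators per unit cell. With a bar denoting complex conjugation, the Bloch matrices obey
$$\overline{h_a(\mathbf k)}=-h_a(-\mathbf k).\tag{1}$$
The initial state is the ground state of $\hat H_0$, whose bulk is gapped. It evolves under $\hat H_1$ for a time $t>0$.

Let $P$ project onto the negative energies of $H_0$, and set $Q=1-P$ and $U=e^{-itH_1}$. As in Ref. [9], the Loschmidt matrix and return rate are
$$M=Q+PU,\qquad L=\det M,\qquad l_{N_x\times N_y}=-\frac{\ln|L|}{N_xN_y}.\tag{2}$$
In this convention $L$ is the square of the many-body overlap [18]. The matrix $M$ is block triangular, and its non-trivial block is
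$$E=PUP\quad\text{on }\operatorname{Ran}P .$$

Lower-case letters $p,q,u$ denote the corresponding Bloch matrices. We write $\lambda(\mathbf k,t)=\det(q+pu)$, so the bulk return rate is $l=-\int\frac{d^2k}{(2\pi)^2}\ln|\lambda|$. The *Loschmidt gap* $g(t)$ is the smallest singular value of $pup$ on $\operatorname{Ran}p$, minimized over $\mathbf k$. It is positive exactly when $\lambda$ has no zeros, that is, outside the critical regions.

Equation (1) gives $\overline{p(\mathbf k)}=q(-\mathbf k)$ and $\overline{u(\mathbf k)}=u(-\mathbf k)$. Jacobi's identity for complementary minors of a unitary matrix then yields
$$\lambda(\mathbf k)=\det u(\mathbf k)\,\lambda(-\mathbf k).\tag{3}$$
Since $u$ is connected to the identity, $\det u$ does not wind. Each winding number of $\lambda$ therefore equals its own negative and vanishes. For $g>0$ there is thus a continuous square root $\sqrt\lambda$ on the Brillouin zone.

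A second square root exists at the four momenta $\mathbf K=-\mathbf K$. There the Bloch matrices define a zero-dimensional superconductor, with initial state $\Omega_{\mathbf K}$ and many-body amplitude
$$a_{\mathbf K}(t)=\langle\Omega_{\mathbf K}|e^{-\frac{it}{4}\gamma^Th_1(\mathbf K)\gamma}|\Omega_{\mathbf K}\rangle,\qquad a_{\mathbf K}^2=\lambda(\mathbf K,t).$$
This root is analytic in time, while $\sqrt\lambda$ is continuous in momentum. The index compares the two. For $K\in\{0,\pi\}$ we define
$$(-1)^{\eta_K(t)}=\prod_{K_y=0,\pi}\frac{a_{(K,K_y)}(t)}{\sqrt{\lambda(K,K_y,t)}},\qquad \eta=\eta_0+\eta_\pi \pmod 2.\tag{4}$$

The weak index $\eta_K$ only requires $\lambda\neq0$ on the line $k_x=K$. It vanishes at $t=0$ and can change only when the gap closes on that line. The strong index $\eta$ involves all four momenta, so it is independent of the choice of lattice axes. Both indices add when layers are stacked.

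## III. An Exemplary Model

Consider two-band models $h_a=\mathbf d_a\cdot\boldsymbol\sigma$ with both Hamiltonians gapped. With $\epsilon=|\mathbf d_1|$ and $c=\hat{\mathbf d}_0\cdot\hat{\mathbf d}_1$, one has [3]
$$\lambda=\cos\epsilon t+ic\sin\epsilon t .$$
At the invariant momenta $c=\pm1$ and $a_{\mathbf K}=e^{ic\epsilon t/2}$.

Suppose that $t$ lies between the $m$th and $(m+1)$th critical regions, meaning that $|\epsilon t-m\pi|<\pi/2$ wherever $c=0$. On the two sets $\pm c\ge0$ define
$$\rho_\pm=e^{\pm i\epsilon t/2}\left[\frac{1\pm c}{2}+\frac{1\mp c}{2}e^{\mp2i\epsilon t}\right]^{1/2}.$$
The bracket has positive real part, so the principal root is continuous, and $\rho_\pm^2=\lambda$. At an invariant momentum the applicable root equals $a_{\mathbf K}$.

Where $c=0$ we have $\rho_\pm=e^{\pm im\pi/2}|\cos\epsilon t|^{1/2}$. Hence $\rho_+$ and $(-1)^m\rho_-$ join into a continuous root, and $a_{\mathbf K}/\sqrt\lambda=c(\mathbf K)^m$. This proves
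$$(-1)^{\eta_K}=[c(K,0)\,c(K,\pi)]^m,\qquad \eta=m\,(\nu_1-\nu_0)\pmod 2,\tag{5}$$
where $\nu_a$ is the Chern number of $h_a$. The last step uses the fact that the parity of $\nu_a$ is the parity of the number of invariant momenta with $d^z_a>0$.

The formula for $\eta_K$ needs the condition on $\epsilon t$ only along $k_x=K$. For two bands, $\eta_K$ is the parity of the Budich–Heyl order parameter [19] of that chain.

Our example is the Kitaev lattice of Ref. [9], with unit hopping:
$$\mathbf d=-(2\Delta\sin k_y,\ 2\Delta\sin k_x,\ \mu+2\cos k_x+2\cos k_y).\tag{6}$$
We use the same points as that work, $(\mu,\Delta)=(5,1.2)$, $(2,1.2)$ and $(-2,1.7)$, labelled $\nu=0$, $1$ and $-1$.

## IV. Dynamical Bulk-Boundary Correspondence

### A. Origin of the in-gap bands

Restrict the system to the half-plane $y\ge1$. We allow arbitrary finite-range boundary terms that preserve particle-hole symmetry and translations along the edge. At each edge momentum $k$ this gives half-line operators $H_a(k)$, $P(k)$ and $E(k)$.

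To make the notion of protection precise, we allow the replacement $U\to UY$ by an *edge pulse*. This is a continuous unitary family with $Y(k)-1$ compact and $\overline{Y(k)}=Y(-k)$, connected to the identity through such families. Any symmetric, translation-invariant change of $H_1$ near the edge is of this form, whether static or time dependent.

**Theorem 1.**

(a) *Let $K\in\{0,\pi\}$, let $H_0(K)$ be invertible, and let $\lambda\ne0$ on the line $k_x=K$. Then*
$$\dim\ker E(K)=\eta_K\pmod 2.\tag{7}$$
*The product of the singular values that tend to zero as $k\to K$ vanishes either identically or to an order of the same parity.*

(b) *Let $g>0$, let $H_0(k)$ be invertible for all $k$, and let $\eta=1$. Then every $s\in[0,g)$ is a singular value of $E(k)$ for some $k$.*

(c) *Let $g>0$ and $\dim\ker H_0(K)\le1$ for $K=0,\pi$. An edge pulse can remove all singular values below $g$ if and only if $\eta_K=0$ at every $K$ where $H_0(K)$ is invertible.*

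The proof is in Appendices A–C. At $k=0$ and $\pi$ the non-zero in-gap singular values are doubly degenerate, so a single zero mode cannot be lifted. If it occurs at only one of these momenta, the pairs must exchange partners in between, and a band crosses the gap.

A single zero mode disperses as $|k-K|^r$ with $r$ odd, unless its band is flat. The lowest allowed order is the linear dispersion seen in Ref. [9].

The zero mode is also an eigenvector of $M(K)$. If its eigenvalue is isolated, perturbation theory continues it into bands of eigenvalues that reach zero at $k=K$. We verify isolation for the Kitaev lattice below.

The strong index also protects modes without translation symmetry. Roll the half-plane into a cylinder of circumference $N_x$, and suppose that $|H_0(k)|\ge\delta>0$ for all $k$. Add symmetric finite-range disorder $V_a$ to $H_a$. Add to $H_1$ a further such term of arbitrary strength, supported in finitely many rows. With $\|V\|_*=\sup_{\mathbf r}\sum_{\mathbf r'}\|V_{\mathbf{rr}'}\|$, set
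$$\delta'=\delta-\|V_0\|_*,\qquad g'=g-t\|V_1\|_*-\frac{3\|V_0\|_*}{2\delta'},\qquad v=tv_1+\frac{3v_0}{2\delta'}.$$
Here $v_a=\sup_{\mathbf r}\sum_{\mathbf r'}|x-x'|\,\|(H_a)_{\mathbf{rr}'}\|$ is evaluated for the disordered Hamiltonians.

**Theorem 2.** *Let $\eta=1$ for the clean system, and let $\delta',g'>0$. For every disorder realization, $E$ has an exact zero mode for periodic or for antiperiodic boundary conditions. For both boundary conditions and every $0<s<g'$, it has at least*
$$\frac{sN_x}{2\pi v}-1\tag{8}$$
*singular values in $[0,s]$.*

This is proved in Appendix E. There we also show that a clean $N\times N$ flake with $\eta=1$ and a uniformly gapped $H_0$ has in-gap singular values spaced by $O(1/N)$.

### B. The boundary return rate

Consider a clean ribbon with $N_y$ rows and momenta $k=(2\pi j+\varphi)/N_x$. The values $\varphi=0,\pi$ give periodic and antiperiodic boundary conditions. Let $M_\pm(k)$ be the Loschmidt matrices of the two half-planes that carry its edges. Let $M_\infty(k)$ be that of the uncut plane. Define the Fredholm determinant
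$$D(k)=\det\left[M_\infty(k)^{-1}\big(M_-(k)\oplus M_+(k)\big)\right].\tag{9}$$

**Theorem 3.** *Let $g>0$, and let $H_0(k)$ be invertible on both half-planes for all $k$. Then $D$ is analytic in $k$ and vanishes exactly where an edge has a zero mode. Suppose $D\not\equiv0$, and let $k_i$ be its real zeros, with orders $r_i$. As $N_x,N_y\to\infty$ with bounded aspect ratio,*
$$l_{N_x\times N_y}=l+\frac{2l_B}{N_y}+\frac{A}{N_xN_y}+O(e^{-\alpha N_x}),\tag{10}$$
$$l_B=-\frac1{4\pi}\int_{-\pi}^{\pi}\ln|D(k)|\,dk,\qquad A=-\sum_ir_i\ln\left|2\sin\frac{N_xk_i-\varphi}{2}\right|,\tag{11}$$
*provided the sines stay bounded away from zero. If one of them vanishes, then $\ln|L|\le-N_xN_yl-2N_xl_B-\alpha N_y$. At $k=K$, each edge contributes to the order of the zero an integer of parity $\eta_K$.*

Here and below, $\alpha$ stands for positive constants independent of system size. The proof is in Appendix D.

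Equation (10) is the scaling form assumed in Ref. [9], now with its coefficients determined. The coefficient $l_B$ is not universal, but $A$ depends only on the positions and orders of the zeros.

For equivalent edges with $\eta_K=1$, the protected zero has order $2r$ with $r$ odd. With the boundary condition that excludes $k=K$, it contributes exactly $-2r\ln2$ to $A$. With the other boundary condition, $|L|$ is exponentially suppressed.

This suppression gives a term in $\ln|L|$ that grows with the width of the ribbon, not with the length of its edges. The exponentially small eigenvalues should therefore be kept separate from $l_B$, to which they were added in Ref. [9].

The index can also be read from many-body overlaps alone. Let $\mathcal A_{\varphi_x\varphi_y}$ be the overlap on a torus with periodic or antiperiodic boundary conditions in each direction. For $g>0$, Appendix D gives
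$$\frac{\mathcal A_{00}\,\mathcal A_{\pi\pi}}{\mathcal A_{0\pi}\,\mathcal A_{\pi0}}=(-1)^\eta+O(e^{-\alpha N_x}).\tag{12}$$
This is the Arf invariant familiar from the spacetime partition function of the Kitaev chain [20]. Here both cycles of the torus are spatial.

### C. Application to quenches

The algebra for the following examples is in Appendix F.

**The quench $\nu:0\to1$.** The initial edge is gapped and $\eta_0=0$. We find $\eta_\pi=1$ exactly when $\cos\epsilon^*t<0$, where $\epsilon^*\approx2.165$. A zero mode at $k=\pi$ therefore recurs forever, even after the critical regions overlap. In this clean model the chain at $k=\pi$ has an extra chiral symmetry, so that single mode also falls within Refs. [7,8]. Theorems 1 and 2 show that the symmetry is not needed.

Throughout $0.726<t<2.157$ we have $g>0$ and $\eta=1$. This agrees with the interval $0.8\lesssim t\lesssim2.2$ of large boundary return rate in Ref. [9]. In this window the zero eigenvalue is isolated and $D\not\equiv0$. Thus the eigenvalue bands exist and Theorem 3 applies. For periodic ribbons, the exponential suppression due to the mode at $k=\pi$ occurs only for even $N_x$, such as the value 202 used there.

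**The quench $\nu:1\to0$.** Again $\eta_0=0$, but now $H_0(\pi)$ has a Majorana zero mode. By Theorem 1(c), nothing is protected at a physical edge. This accounts for the asymmetry between the two quench directions.

The bulk index is still $\eta=m \bmod 2$, and it can be detected at a different boundary. Prepare the ground state on the whole plane and let $H_1$ act only on $y\ge1$, with the rest frozen. Theorem 1(a,b) then holds at the boundary of the quenched region for any initial Chern number (Appendix B).

**The quench $\nu:1\to-1$.** Here $H_0(0)$ is invertible, and $\eta_0$ alternates at the critical times of the chain $k_x=0$. A protected zero mode thus appears periodically at $k=0$. This periodicity could not be clearly resolved in Ref. [9].

**More than two bands.** Stack the quench $0\to1$ with a second layer that has the same initial Hamiltonian and the final Hamiltonian $\kappa h_1(-k_x,k_y)$. Take $t$ in the window above and $0<\kappa t\max\epsilon<\pi/2$. The total final Hamiltonian has zero Chern number and trivial weak indices. The second layer has $m=0$, however, so the total index is $\eta=1$. This persists under weak interlayer coupling. Protected in-gap bands therefore occur for quenches between trivial phases.

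Conversely, two identical copies of the quench $0\to1$ have $\nu_1=2$ and $\eta_0=\eta_\pi=0$. Their in-gap modes are removable.

## V. Conclusions

The two-dimensional DBBC in class D is governed by the $\mathbb Z_2$ indices of Eq. (4). They determine which in-gap modes are protected, and the protected modes leave a quantized term in the return rate. The Chern numbers fix the strong index only in special cases such as Eq. (5). The weak indices depend on the edge direction and change only at gap closings on invariant lines, in line with the observations of Ref. [10].

Particle-hole symmetry is essential. Without it, and with vanishing winding of $\lambda$, an edge pulse can remove the in-gap modes for any Chern number (Appendix C). Modes reported at a momentum where the initial edge has a single zero mode [9,10] are not protected by particle-hole symmetry alone, although a chiral symmetry may protect them [8].

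Our results concern free fermions. We have not proved Eq. (10) for flakes, for disordered samples or for gapless initial edges, nor that the odd order $r$ equals one in the Kitaev lattice. Since Eq. (12) involves only many-body overlaps, it is a natural starting point for interacting systems.

## Appendix A: Properties of the Loschmidt matrix

The following degeneracy is a form of the Bloch–Messiah pairing [21], and the parity is the index of Refs. [12,13].

**Lemma 1.** *Let $P$ be an orthogonal projector with $\bar P=Q$, and let $U$ be a real unitary. Suppose $E^\dagger E$ has no essential spectrum below $g^2$, where $0<g\le1$. For every $s\in(0,g)$, the number of singular values of $E$ below $s$ has the parity of $\dim\ker E$. This parity is constant along norm-continuous paths $(P,U)$ on which $E$ is Fredholm.*

*Proof.* Put $P'=U^{-1}PU$, so that $\overline{P'}=1-P'$. Define
$$\Lambda=1-(P-P')^2,\qquad S=QP'P .$$
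The operator $\Lambda$ is real, commutes with $P$ and $P'$, and equals $E^\dagger E$ on $\operatorname{Ran}P$. Furthermore,
$$S^T=Q(1-P')P=-S,\qquad S^\dagger S=E^\dagger E\,(1-E^\dagger E).\tag{A1}$$
Let $\mathcal V$ be an eigenspace of $E^\dagger E$ with eigenvalue in $(0,g^2)$. Then $S$ maps $\mathcal V$ bijectively onto $\overline{\mathcal V}$, the corresponding eigenspace of $\Lambda$ in $\operatorname{Ran}Q$. So $\psi^TS\psi'$ is a non-degenerate antisymmetric form on $\mathcal V$, and $\dim \mathcal V$ is even.

Finally, if $s$ is not a singular value, the number of singular values below $s$ is unchanged by small perturbations. ∎

**Order of vanishing.** Measure $k$ from $K$ and let $d=\dim\ker E(0)$. Choose a real-analytic orthonormal frame $\Phi(k)$ for the $d$ smallest singular values $s_j(k)$. Equation (A1) becomes $S(-k)^T=-S(k)$. Hence the $d\times d$ matrix
$$\Sigma(k)=\Phi(-k)^TS(k)\Phi(k)$$
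obeys $\det\Sigma(-k)=(-1)^d\det\Sigma(k)$.

Since $S(k)$ maps the span of $\Phi(k)$ into that of $\overline{\Phi(-k)}$, we have $|\det\Sigma|=\prod_js_j\sqrt{1-s_j^2}$. The order of vanishing of $\prod_js_j$, if finite, therefore has the parity of $d$.

**Locality.** Both $P$ and $U$ are analytic functions of a bounded finite-range Hamiltonian, for $P$ because of the gap. Polynomials of degree $R$ approximate them with error $O(e^{-\alpha R})$. Their matrix elements therefore decay exponentially. Moreover, if two such Hamiltonians agree within distance $R$ of a site, the corresponding rows and columns at that site agree up to $O(e^{-\alpha R})$. By the resolvent representation, these estimates persist for $k$ in a thin complex strip.

## Appendix B: Proof of the index formula

Let $T(f)$ denote the half-line Toeplitz operator with continuous symbol $f(k_y)$. The map $T$ is multiplicative up to compact operators, and $T(f)$ is Fredholm exactly when $f$ is invertible [22]. If $H_0(k)$ is invertible, then
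$$P=T(p)+\text{compact},\qquad Q+PUP=T(q+pup)+\text{compact}.$$
In particular, $E(k)^\dagger E(k)$ has no essential spectrum below $g^2$.

Fix $k=K$. Adding a decoupled orbital that does not evolve changes neither side of Eq. (7), so we may assume $n\ge2$. Let $\mathcal G$ be the group of smooth maps $u(k_y)\in U(2n)$ with $\overline{u(k_y)}=u(-k_y)$.

A *lift* of a piecewise smooth path $u_\tau\in\mathcal G$ starting at $1$ is a norm-continuous path of real unitaries $U_\tau=T(u_\tau)+\text{compact}$, also starting at $1$. The physical evolution $e^{-i\tau H_1(K)}$ is a lift. Lifts can always be constructed or continued by solving
$$\dot U=T(\dot uu^{-1})U.\tag{B1}$$
Two lifts of one path differ by a path from $1$ in the group $\mathcal O_c$ of real unitaries of the form $1+\text{compact}$. This group has two components [23], distinguished by a homomorphism $\operatorname{sgn}$ that extends the determinant.

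For any path, define $a_0$ and $a_\pi$ as the vacuum expectation values of the lifts of $u_\tau(0)$ and $u_\tau(\pi)$ to $\mathrm{Spin}(2n)$. Equation (4) then defines $\eta_K$ whenever $pup$ is invertible at the endpoint.

**Lemma 2.** *For such a path, any lift with endpoint $U$, and any $Y\in\mathcal O_c$,*
$$(-1)^{\dim\ker PUYP}=(-1)^{\eta_K}\operatorname{sgn}Y,\tag{B2}$$
*where the kernel is taken in $\operatorname{Ran}P$.*

*Proof.* **Step 1: closing the path.** We may continue the path as long as $pup$ stays invertible. The left side is unchanged by Lemma 1, and the right side is a continuously varying sign.

Set $\zeta=p-q$. Invertibility of $pup$ means that $u\zeta u^{-1}\zeta$ has no eigenvalue $-1$, so its principal logarithm $2\theta$ exists. The matrix $\theta$ is anti-Hermitian, anticommutes with $\zeta$, and obeys the reality condition. Since $u\zeta u^{-1}=e^\theta\zeta e^{-\theta}$, we obtain
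$$u=e^\theta w,\qquad[w,p]=0,\qquad pup=\cos|\theta|\;wp,\qquad\|\theta\|<\pi/2.\tag{B3}$$

First shrink $\theta$ to zero. The remaining block $pwp$ is a unitary automorphism of the bundle $\operatorname{Ran}p$. Its determinant $\lambda/|\lambda|$ does not wind. Since $SU(n)$ is 2-connected, such an automorphism over a circle or a two-torus can be contracted to the identity. Contract $qwq$ by the conjugate homotopy. We have now closed the path into a loop without making $pup$ singular.

**Step 2: the edge side.** For a loop, $UY\in\mathcal O_c$. By Lemma 1 the left side of (B2) is constant on each component of $\mathcal O_c$, and it equals $1$ at the identity.

For a reflection $1-2ee^T$ with $e$ a real unit vector, we have $\|Pe\|^2=1/2$. Its compression $P-2(Pe)(Pe)^\dagger$ therefore has a one-dimensional kernel. The left side thus equals $\operatorname{sgn}(UY)$.

**Step 3: the bulk side.** At the end of a loop $\lambda\equiv1$, so it remains to show that $\operatorname{sgn}U=a_0a_\pi$. Both sides are homomorphisms on $\pi_1(\mathcal G)$, because lifts multiply and (B1) lifts homotopies.

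Up to homotopy, $\mathcal G$ is the space of paths $[0,\pi]\to U(2n)$ with endpoints in $O(2n)$. Since $\pi_2(U(2n))=0$, evaluation at the endpoints embeds $\pi_1(\mathcal G)$ in $\pi_1(SO(2n))^2=\mathbb Z_2^2$. This embedding is $(a_0,a_\pi)$. It suffices to check two loops, each involving only two Majorana operators per cell.

1. Rotate every pair $(\gamma_{y,1},\gamma_{y,2})$ by $2\pi$. Then $a_0=a_\pi=-1$ and $U=1$.
2. Rotate every pair $(\gamma_{y,2},\gamma_{y+1,1})$ by $\pi$, and then every pair $(\gamma_{y,1},\gamma_{y,2})$ by $\pi$. The first rotation has opposite senses at $k_y=0$ and $\pi$. The total angle is therefore $0$ at one momentum and $2\pi$ at the other, so $a_0a_\pi=-1$. On the half-line the first rotation misses $\gamma_{1,1}$, so $U$ is a reflection.

These loops generate $\mathbb Z_2^2$, and the identity holds for both. ∎

Taking $Y=1$ gives Eq. (7), and Appendix A gives the rest of Theorem 1(a).

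For Theorem 1(b), fix $s\in(0,g)$. By Lemma 1 and Eq. (7), the number of singular values below $s$ has different parities at $k=0$ and $k=\pi$. This number can change only at a momentum where $s$ is a singular value. The case $s=0$ follows from (a).

For a quench of half of the plane, take $P$ to be the bulk projector on $\ell^2(\mathbb Z)\otimes\mathbb C^{2n}$ and extend all lifts by the identity on $y\le0$. Then $Q+PUP=1\oplus T(q+pup)+\text{compact}$, and every step above is unchanged.

## Appendix C: Removing unprotected modes

We prove Theorem 1(c). An edge pulse has $\operatorname{sgn}Y(K)=1$, so necessity follows from (B2).

For sufficiency, apply (B3) on the whole Brillouin zone, where $\|\theta\|\le\arccos g$. Let $w_\tau$ be the homotopy from $1$ to $w$, and put $b=\dot w_\tau w_\tau^{-1}$. Choose a continuous function $0\le f\le1$ that vanishes on $(-\infty,0]$ and equals one on the positive bulk spectrum of $h_0$. The operators $F_\pm=f(\pm H_0(k))$ are continuous in $k$, even if the initial edge is gapless.

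Define
$$X=F_-T(\theta)F_++F_+T(\theta)F_-,$$
$$\dot W=\left[F_-T(b)F_-+F_+T(b)F_+\right]W,\qquad W_{\tau=0}=1 .$$
At the end of the homotopy, set $U'=e^XW$. The operator $W$ commutes with $P$, while $X$ is off-diagonal with $\|X\|\le\arccos g$. Hence $PU'P=\cos|X|\,WP$ has no singular value below $g$.

Since $U'$ and $U$ have the same symbol, $Y=U^{-1}U'$ is a symmetric family with $Y-1$ compact. We now make it contractible. To do so we multiply $U'$ by unitaries that commute with $P$, which leaves the singular values unchanged.

Where $H_0(K)$ is invertible, $\eta_K=0$ and (B2) give $\operatorname{sgn}Y(K)=1$. Otherwise, let $\Pi(k)$ project onto the simple edge level of $H_0(k)$ near $K$. If $\operatorname{sgn}Y(K)=-1$, multiply by $e^{i\phi(k)\Pi(k)}$. Here $\phi$ rises from $0$ to $2\pi$ across a small neighbourhood of $K$, and $\phi-\pi$ is odd about $K$. This factor is symmetric and is a reflection at $K$, so it corrects the sign.

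Both $Y(0)$ and $Y(\pi)$ can now be deformed to $1$ within $\mathcal O_c$. On $[0,\pi]$ this leaves a loop of unitaries of the form $1+\text{compact}$, which is classified by an integer winding number [23]. Cancel this winding with a phase rotation of a continuous unit vector in $\operatorname{Ran}F_-(k)$, supported on a small interval inside $(0,\pi)$. Extend the rotation to negative $k$ by conjugation. The resulting $Y$ is an edge pulse. ∎

Without particle-hole symmetry there are no signs to correct. If $\lambda$ does not wind, neither block of $w$ has a winding determinant, and the same construction always succeeds.

## Appendix D: Finite-size scaling

Let $B=M_-\oplus M_+-M_\infty$. By locality, its entries are $O(e^{-\alpha(|y|+|y'|)})$, uniformly in a complex strip of $k$. Thus $B$ is trace class and analytic, and $D=\det(1+M_\infty^{-1}B)$ is analytic. It vanishes exactly when $M_+$ or $M_-$ has a kernel.

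The operator $1+M_\infty^{-1}B$ differs from $E_-\oplus E_+\oplus1$ by uniformly invertible factors. Near a zero, $|D|$ is therefore comparable to the product of the small singular values of the two edges. Theorem 1(a) gives the parity of each edge's contribution to the order.

Now view the open chain at momentum $k$ as a ring of $N_y$ sites cut between $y=0$ and $y=1$. Its initial Hamiltonian is uniformly gapped for large $N_y$, as follows from the two half-line gaps by a slowly varying partition of unity.

By locality, $M_{\rm open}-M_{\rm ring}$ agrees with $B$ up to $O(e^{-\alpha N_y})$. The entries of $M_{\rm ring}^{-1}$ are the periodized entries of $M_\infty^{-1}$, which decay exponentially because $g>0$. Consequently $M_{\rm ring}^{-1}(M_{\rm open}-M_{\rm ring})$ converges exponentially to $M_\infty^{-1}B$ in trace norm. Determinants are Lipschitz on trace-norm bounded sets, so uniformly in $k$,
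$$\det M_{\rm open}(k)=\left[D(k)+O(e^{-\alpha N_y})\right]\prod_{k_y}\lambda(k,k_y).\tag{D1}$$

Riemann sums of analytic periodic functions converge exponentially. The product of $|\lambda|$ over all momenta therefore gives the bulk term $l$.

For the remaining factor, write
$$D(k)=G(k)\prod_i(e^{ik}-e^{ik_i})^{r_i},$$
where $G$ is analytic and has no real zeros. We have $\int\ln|e^{ik}-e^{ik_i}|\,dk=0$, and the product over the allowed momenta is
$$\prod_k|e^{ik}-e^{ik_i}|=\left|2\sin\frac{N_xk_i-\varphi}{2}\right|.$$
Applying the Riemann sum estimate to $\ln|G|$ gives
$$\sum_k\ln|D(k)|=-2N_xl_B-A+O(e^{-\alpha N_x}).$$
If the sines are bounded away from zero, $|D|$ is at least an inverse power of $N_x$ at every allowed momentum. The errors in (D1) then remain exponentially small, which proves Eq. (10).

If a sine vanishes, separate out the allowed momentum nearest to each zero. The corresponding brackets in (D1) are bounded, and one of them is $O(e^{-\alpha N_y})$. The product of the remaining brackets is at most $e^{-2N_xl_B}$ times a power of $N_x$. This proves the stated bound and completes Theorem 3. ∎

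To obtain Eq. (12), note that the torus overlap factorizes over invariant momenta and pairs $\pm\mathbf k$. The factor for a pair is analytic in $t$, starts at one, and squares to $\lambda(\mathbf k)\lambda(-\mathbf k)$. By Eq. (3) it equals $e^{it\operatorname{tr}h_1(\mathbf k)/2}\lambda(\mathbf k)$. By continuity from $\mathbf k=0$, this is $\sqrt{\lambda(\mathbf k)}\sqrt{\lambda(-\mathbf k)}$. Hence
$$\mathcal A_{\varphi_x\varphi_y}=\prod_{\mathbf k}\sqrt{\lambda(\mathbf k)}\ \prod_{\mathbf K\text{ allowed}}\frac{a_{\mathbf K}}{\sqrt{\lambda(\mathbf K)}} .$$
The first product is independent of the boundary conditions up to an exponentially small relative error. Each $\mathbf K$ is allowed for exactly one of the four boundary conditions, which gives Eq. (12).

## Appendix E: Influence of disorder

Introduce a twist $\varphi\in[0,\pi]$ by multiplying each hopping and pairing matrix by $e^{i\varphi(x-x')/N_x}$. At $\varphi=0$ and $\pi$ this is gauge equivalent to the periodic and antiperiodic systems, to which Lemma 1 applies.

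Put $\mathcal N=Q+PUP$. For two Hamiltonians with gap at least $\delta'$, the representation $P=\frac12-\frac1{2\pi}\int(H_0-i\omega)^{-1}d\omega$ bounds the change in $P$ by $\|\Delta H_0\|/2\delta'$. Duhamel's formula bounds the change in $U$ by $t\|\Delta H_1\|$. Therefore
$$\|\Delta\mathcal N\|\le t\|\Delta H_1\|+\frac{3\|\Delta H_0\|}{2\delta'}.\tag{E1}$$
The strong edge term has finite rank and does not affect the essential spectrum. So while the disorder is switched on, the essential spectrum of $|\mathcal N|$ stays at or above $g'$ for every $\varphi$. By Lemma 1, the kernel parities at $\varphi=0$ and $\pi$ equal those of the clean cylinder.

In the clean cylinder, a pair $\pm k$ contributes an even kernel dimension, since $E(k)\oplus E(-k)$ deforms symmetrically to two copies of $E(0)$. Each of $k=0,\pi$ is allowed for exactly one boundary condition. The two parities thus sum to $\eta=1$, which gives the exact zero mode.

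As in Theorem 1(b), every $s^*\in(0,g')$ is a singular value at some twist. By (E1) and the minimax principle, the ordered singular values move with $\varphi$ at speed at most $v/N_x$. At any fixed twist, every closed interval of length $2\pi v/N_x$ in $[0,g')$ therefore contains a singular value. Counting disjoint intervals gives Eq. (8). ∎

For a clean flake, fix $s$ in a compact subset of $(0,g)$. Theorem 1(b) supplies a momentum $k$ and a half-line vector $\psi$ with $\mathcal N^\dagger\mathcal N\psi=s^2\psi$. Write $\mathcal N^\dagger\mathcal N$ as a Toeplitz operator bounded below by $g^2$ plus a term decaying exponentially from the edge. The resolvent of the Toeplitz part at $s^2$ has exponentially decaying entries, so $\psi$ decays exponentially.

Choose a smooth cutoff $\chi$ supported in the middle of one side, and truncate $\chi(x/N)e^{ikx}\psi(y)$ to the flake. By locality this is an approximate eigenvector with relative error $O(1/N)$. The flake thus has a singular value within $O(1/N)$ of $s$.

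## Appendix F: Details of the examples

**Initial gaps.** For Eq. (6) on any domain with plain open boundaries, $\frac12\{\sigma^z,H\}$ is the restriction of $d^z$. This gives $|H|\ge\mu-4$ for $\mu>4$, and $|H(k=0)|\ge\mu$ for $\mu>0$. At $(\mu,\Delta)=(2,1.2)$, the operator $H(\pi)$ is an open Kitaev chain with winding number $\pm1$ and exactly one zero mode.

**Critical regions for $0\to1$.** Set $\xi=-1-\cos k_x-\cos k_y$. The condition $c=0$ reads
$$2\xi(3-2\xi)=5.76\,(\sin^2k_x+\sin^2k_y),$$
which requires $\xi\in[0,1]$ and gives $\epsilon^2=6\xi$. At fixed $\xi$, the sum of squared sines ranges from $1-\xi^2$ to $2-(1+\xi)^2/2$. Solving the two resulting quadratics gives $0.7810<\xi<0.7949$, and hence $2.1647<\epsilon<2.1839$. This yields the window in Sec. IV C.

The line $k_x=\pi$ contains one pair of critical momenta, at the lower endpoint $\epsilon=\epsilon^*$. On that line $c(\pi,0)=1$ and $c(\pi,\pi)=-1$. On $k_x=0$ we have $c>0$. Equation (5) now gives the stated indices. The reverse quench has the same function $c$.

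**Isolation of the zero eigenvalue.** On $k_x=\pi$ we have $\epsilon\le2.4$, so $0<\epsilon t<2\pi$ in the first window. Also $\cos\epsilon t<0$ where $c=0$. The curve $\lambda(\pi,k_y)$ therefore avoids $[0,\infty)$, and zero lies in the unbounded component of the complement of the essential spectrum of $E(\pi)$. By the analytic Fredholm theorem, it is an isolated eigenvalue of finite multiplicity.

**Non-vanishing of $D$.** At $k=0$ we have $|H_0|\ge5$ and $\|H_1-H_0\|=3$. Thus $H_1$ has negative expectation value on $\operatorname{Ran}P$ and positive expectation value on $\operatorname{Ran}Q$. A zero mode would be a vector $\psi\in\operatorname{Ran}P$ with $U\psi\in\operatorname{Ran}Q$, which violates energy conservation. Hence $D(0)\ne0$ whenever $g>0$.

**The quench $1\to-1$.** On $k_x=0$,
$$\mathbf d_0\cdot\mathbf d_1=8.16+8\cos k_y-4.16\cos^2k_y .$$
This is positive at $k_y=0$, negative at $k_y=\pi$, and vanishes at one pair $\pm k_y$. By Eq. (5), $\eta_0$ changes at every critical time of this chain.
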